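\documentclass[a4paper,11pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Space}{\mathcal{S}}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\Var}{\mathrm{Var}}

\title{Perfect Sampling of Finite Queueing Networks:\\ Losses Are Easy, Blocking Is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The envelope algorithm draws exact samples from the stationary distribution of a queueing network with finite buffers. Polynomial bounds on its running time have so far required restrictions on the topology or on the load. We show that the complexity of the problem depends on what happens to a customer who finds a full queue. If this customer is lost, the envelopes couple in a time that is quadratic in the capacities, up to a logarithmic factor, and polynomial in the mean number of services per customer. This holds for every open routing matrix and at every load, and extends to non-monotone networks with negative customers, forks and shortest-queue routing. If the customer is blocked, no polynomial time algorithm can sample the stationary distribution, even very roughly, unless $\mathrm{NP}=\mathrm{RP}$. This is already true of acyclic networks with unit buffers, that is, of the asymmetric exclusion process on a directed acyclic graph.
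\end{abstract}

\smallskip

{\noindent\bf AMS classification (2020):} Primary: 60K25, 65C05. Secondary: 60J27, 68M20, 68Q17.

\section{Introduction}

A Jackson network generally loses its product form when its buffers are finite, and its state space grows exponentially with the number of queues. Simulation is then the main tool for studying its stationary behavior.

Coupling from the past, due to Propp and Wilson \cite{PW}, removes the bias of such simulations. For a monotone chain it needs only two trajectories, and it was applied to queueing networks in this form by Vincent \cite{Vincent}. Bounding processes extend it to other chains \cite{KM,Huber}. Bu\v{s}i\'c, Gaujal and Pin \cite{BGP}, following \cite{BGV}, made this extension automatic with the Envelope Perfect Sampling Algorithm (EPSA), and showed that one step of EPSA is cheap for most queueing events.

The number of steps is much less well understood, for two reasons.
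\begin{itemize}
\item
The first is the combination of feedback and load. Dopper, Gaujal and Vincent \cite{DGV} proved a bound quadratic in the capacities for \emph{acyclic} networks with losses. Anselmi and Gaujal \cite{AG11,AG14} allowed cycles under a drift condition called \emph{hyper-stability}, and noted that the bounds available for arbitrary networks were exponential in the capacities or in the number of queues. Hyper-stability is also used in the analysis of \cite{BDGP}, where some buffers may be infinite.

\item
The second is that the envelopes of a non-monotone chain are not trajectories of that chain. They can stay apart long after the chain has coupled. The experiments in \cite{BGP} exhibit both fast and exponentially slow coupling, and the question is left there as one that depends on the model.
\end{itemize}

In this paper we determine the complexity of sampling for the two policies considered in \cite{BGP}, client loss and blocking with restarted service.

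For losses, we prove that EPSA runs in polynomial time with no condition on the topology or on the load, the only routing parameter being the mean number of services per customer (Section~\ref{sec:coupling}). The theorem covers a large class of non-monotone networks, and its quadratic dependence on the capacities cannot be improved. The proof does not use the drift of the queues. If one additional customer could remain in a queue for a long time, then the randomness of every service would have a lasting effect on that queue, and the variance of its length would exceed what a finite buffer allows.

Bounding a gradient by a variance is the idea behind reverse Poincar\'e inequalities \cite{BGL}. It is related to path coupling without contraction \cite{BD} and to the mixing bounds of M\"unch and Salez \cite{MS}. Arguments of that kind apply when a single transition can remove a discrepancy, for instance when every queue has a direct exit. In a general network a service only moves the discrepancy to other queues, where it may multiply or change sign. We deal with this by working at one queue at a time, in a norm given by the Green function of the routing, and we then transfer the estimate from trajectories to envelopes.

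For blocking, we prove that approximate sampling is NP-hard (Section~\ref{sec:hard}). The networks we construct are monotone and acyclic, with unit buffers and polynomially bounded rates. Earlier negative results concern the control of multiclass networks \cite{PT} or constrained random walks on infinite state spaces \cite{Gamarnik}. Our result also contrasts with the recent work of Schulman and Sinclair \cite{SS}, who show that the \emph{symmetric} exclusion process with arbitrary reservoirs mixes, on any graph, within logarithmic factors of the hitting time of a single particle.

In the last part of the paper (Section~\ref{sec:ex}) we apply the positive result to the usual queueing events. In particular, a network with blocking is easy if every queue is directly connected to the outside. Our hard networks have only one queue that is not.

\section{Definitions and Basic Properties}

The state space is a box $\Space=[0,C]\subset\Z^d$ with the product order, where $C_i\ge1$ is the capacity of queue $i$. We write $|x|$ for the $\ell^1$ norm, $x^+=x\vee0$, $e_i$ for the unit vectors, and $N=|C|$ for the total capacity.

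\subsection{Envelope Perfect Sampling}

A network is described by a finite set of events. Event $a$ occurs according to a Poisson process of rate $\lambda_a$ and maps $x$ to $x\cdot a$. We set $\Lambda=\sum_a\lambda_a$. All trajectories are driven by the same Poisson processes.

Following \cite{BGP}, let $[m,M]\boxdot a$ be the smallest interval that contains $x\cdot a$ for all $x\in[m,M]$. The \emph{envelope chain} $[m(t),M(t)]$ applies $\boxdot$ at each event. It contains every trajectory that starts in its initial interval. The \emph{coupling time} $\tau$ is the first time at which the envelope chain started from $[0,C]$ is a single point.

EPSA draws independent events $a_0,a_{-1},\dots$ with law $\lambda_a/\Lambda$. For $n=1,2,4,\dots$ it computes $[0,C]\boxdot a_{-n+1}\boxdot\dots\boxdot a_0$, and it stops when the result is a point. If $\tau$ is almost surely finite, the stationary distribution $\pi$ is unique and this point has law $\pi$ \cite{PW,BGP}. The probability that $n$ events suffice is the same backward and forward in time. By Wald's identity, EPSA therefore performs on average at most $4\Lambda\,\E\tau$ envelope transitions.

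\subsection{Jackson Networks}

A Jackson network has exogenous Poisson arrivals, service rates $\mu_i>0$, and a substochastic routing matrix $P$ with zero diagonal. The \emph{link} $i\to j$ has rate $\mu_iP_{ij}$, and the \emph{exit} of $i$ has rate $\mu_i(1-\sum_jP_{ij})$. Exogenous arrivals to a full queue are rejected. When a link leads a customer to a full queue, the customer is either lost (policy CL) or stays where it was and restarts its service (policy RS).

\subsection{Networks of Stations}

Our positive result holds in a more general model. The queues are partitioned into \emph{stations} $\alpha,\beta,\dots$ The restriction of $x$ to station $\alpha$ is $x_\alpha$, and $N_\alpha=|C_\alpha|$. In the basic case each station is a single queue.

\begin{definition}
A \emph{local map} of station $\alpha$ is a map $\psi$ from $[0,C_\alpha]$ to itself such that $\xi\le\eta$ implies $\psi(\xi)\le\psi(\eta)$ and $|\psi(\eta)-\psi(\xi)|\le|\eta-\xi|$. Its \emph{size} is
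\[
\|\psi\|=\max_\xi|(\psi(\xi)-\xi)^+|+\max_\xi|(\xi-\psi(\xi))^+| .
\]
\end{definition}

For example, adding $L$ customers to a queue and discarding the overflow is a local map of size at most $L$. So is removing up to $L$ customers.

\begin{definition}
A \emph{network of stations} has two kinds of events.
\begin{itemize}
\item A \emph{local event} applies a given local map to each station.
\item A \emph{server} is attached to a queue $i$ of some station $\alpha$, and has a threshold $k\ge1$ and a rate. At that rate, independently of the past, it draws a family $(\psi_\beta)_{\beta\ne\alpha}$ of local maps, called \emph{signals}, from a fixed distribution. The server is \emph{active} if $x_i\ge k$. In that case the \emph{service} removes one customer from $i$ and applies $\psi_\beta$ to each station $\beta\neq\alpha$. Otherwise it has no effect.
\end{itemize}
\end{definition}

Services need not be monotone, since a signal may remove customers. We make two assumptions.
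\begin{itemize}
\item[$(H_1)$] \emph{The network is open.} There is a nonnegative matrix $Q$, with zero diagonal and spectral radius less than $1$, such that $\E\|\psi_\beta\|\le Q_{\alpha\beta}$ for every server of station $\alpha$ and every $\beta\ne\alpha$. We write $G=(I-Q)^{-1}$.
\item[$(H_2)$] \emph{Every queue is exposed.} There are numbers $\mu_\alpha>0$ with the following property. For each queue $i$ of station $\alpha$, either $i$ has a server of threshold $1$ and rate at least $\mu_\alpha$, or the arrival $x\mapsto(x+e_i)\wedge C$ is a local event of rate at least $\mu_\alpha$.
\end{itemize}
Neither assumption restricts the load. A Jackson network with losses, in which every customer would eventually exit if the buffers were infinite, satisfies both with one station per queue and $Q=P$.

The \emph{width} of an interval $[m,M]$ at station $\alpha$ is $w_\alpha=|M_\alpha-m_\alpha|$. A service at queue $i$ with threshold $k$ is \emph{split} if $m_i<k\le M_i$.

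\begin{lemma}\label{lem:env}
Let $[m,M]$ be an interval, $\alpha$ a station and $a$ an event.
\begin{enumerate}
\item Suppose that $a$ is not a split service of another station. Then there is a local map $\varphi$ such that $(x\cdot a)_\alpha=\varphi(x_\alpha)$ on $[m,M]$. The new envelope at $\alpha$ is $[\varphi(m_\alpha),\varphi(M_\alpha)]$, and $w_\alpha$ does not increase. If $a$ is a split service of $\alpha$, then $w_\alpha$ decreases by $1$.
\item Suppose that $a$ is a split service of another station. Then the new envelope at $\alpha$ is $[m_\alpha\wedge\psi_\alpha(m_\alpha),\,M_\alpha\vee\psi_\alpha(M_\alpha)]$, and $w_\alpha$ increases by at most $\|\psi_\alpha\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is clear for local events. A service acts on its own station by $\xi\mapsto\xi-\mathbf 1_{\{\xi_i\ge k\}}e_i$, which is a local map. If the service is split, this map fixes $m_\alpha$ and sends $M_\alpha$ to $M_\alpha-e_i$. A service of another station that is not split acts on $\alpha$ either by $\psi_\alpha$ on the whole interval or by the identity on the whole interval. If it is split, both actions occur for every value of $x_\alpha$, which gives the second statement.
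\end{proof}

Thus an envelope transition only requires evaluating the local maps at the two endpoints.

\section{Coupling Time of Envelopes}\label{sec:coupling}

\begin{theorem}\label{thm:main}
Consider a network of stations that satisfies $(H_1)$ and $(H_2)$, and let
\[
\Theta=8\max_\beta\sum_\alpha G_{\beta\alpha}\,G_{\alpha\alpha}^3\,\frac{N_\alpha^2}{\mu_\alpha}.
\]
Then $\PP(\tau>t)\le Ne^{1-t/\Theta}$ for all $t\geq0$, and $\E\tau\le\Theta(1+\ln N)$. In particular, EPSA returns an exact sample after at most $4\Lambda\Theta(1+\ln N)$ envelope transitions on average.
\end{theorem}

We first study two trajectories of the network, and come back to envelopes in Section~\ref{ss:transfer}.

\subsection{Nonexpansive properties of trajectories}

Fix a station $\alpha$, and define
\[
h_\beta=\frac{G_{\beta\alpha}}{G_{\alpha\alpha}},\qquad r=1-\frac1{G_{\alpha\alpha}},\qquad \|z\|_h=\sum_\beta h_\beta|z_\beta| .
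\]
For a Jackson network, $h_\beta$ is the probability that a route from $\beta$ visits $\alpha$, and $r$ is the probability of a return to $\alpha$. In general, $G=I+QG$ gives
\begin{equation}\label{eq:h}
h_\alpha=1,\qquad (Qh)_\alpha=r\in[0,1),\qquad (Qh)_\beta=h_\beta\quad(\beta\ne\alpha).
\end{equation}
Let $u_t(x)=\E_x|X_\alpha(t)|$ be the mean population of station $\alpha$ at time $t$, starting from $x$.

\begin{lemma}\label{lem:lip}
For all $x,y\in\Space$ and $t\ge0$, we have $|u_t(x)-u_t(y)|\le\|x-y\|_h$.
\end{lemma}

\begin{proof}
Let $a$ be a random event with law $\lambda_a/\Lambda$. Suppose first that $y=x+e_i$, with $i$ in station $\beta$. Unless $a$ comes from a server of queue $i$ with threshold $y_i$, the states $x\cdot a$ and $y\cdot a$ are equal or differ by one customer in station $\beta$. If $a$ comes from such a server, then $x\cdot a=x$, and $y\cdot a$ is obtained by applying the signals to $x$. Given the server, the mean distance between the two is then at most $(Qh)_\beta\le h_\beta$. Hence
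\[
\E\|x\cdot a-y\cdot a\|_h\le\|x-y\|_h .
\]
This extends to all $x,y$ by summing along a shortest lattice path. By iteration, trajectories $X,Y$ started from $x,y$ satisfy $\E\|X(t)-Y(t)\|_h\le\|x-y\|_h$. The lemma follows because $h_\alpha=1$.
\end{proof}

\subsection{Contraction at one station}

The next proposition improves the Lipschitz constant $1$ at station $\alpha$ to almost $r$. It is the only place where $(H_2)$ is used.

\begin{proposition}\label{prop:key}
Let $i$ be a queue of station $\alpha$, and let $x_i<C_i$. For every $T>0$,
\[
u_T(x+e_i)-u_T(x)\le r+\frac{N_\alpha}{\sqrt{2\mu_\alpha T}} .
\]
\end{proposition}

\begin{proof}
Let $X$ and $Y$ start from $x$ and $x+e_i$. The process
\[
\Delta_t=u_{T-t}(Y(t))-u_{T-t}(X(t)),\qquad 0\le t\le T,
\]
is a bounded martingale, and we want to bound $\Delta_0$. Let $\sigma$ be the first time at which either $X=Y$, or a service occurs whose server is active in only one of the two trajectories. For $t<\sigma$ we have $Y(t)=X(t)+e_{j(t)}$ for some queue $j(t)$ of station $\alpha$.

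For a state $z$ and signals $\psi$ drawn by a server of $\alpha$, let $z^\psi$ be the result of applying the signals to $z$. By Lemma~\ref{lem:lip}, $(H_1)$ and \eqref{eq:h},
\begin{equation}\label{eq:signal}
\E_\psi|u_s(z^\psi)-u_s(z)|\le(Qh)_\alpha=r\qquad\text{for all }z\text{ and }s.
\end{equation}

\emph{Step 1: the martingale stays large before $\sigma$.}
If $\sigma$ is a service of the kind described, its server belongs to $\alpha$, and $Y(\sigma)=X(\sigma)^\psi$ with $X(\sigma)=X(\sigma-)$. Otherwise $\Delta_\sigma=0$. The signals are drawn independently of the past, so \eqref{eq:signal} gives $\E[\Delta_\sigma;\sigma\le t]\le r\,\PP(\sigma\le t)$. Optional stopping at $t\wedge\sigma$ yields
\begin{equation}\label{eq:step1}
\Delta_0-r\le\E\big[(\Delta_t-r)^+;\,t<\sigma\big],\qquad0\le t\le T.
\end{equation}

\emph{Step 2: this creates variance.}
Let $\Gamma f(z)=\sum_a\lambda_a(f(z\cdot a)-f(z))^2$. We claim that on $\{t<\sigma\}$,
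\begin{equation}\label{eq:step2}
\Gamma u_{T-t}(X(t))+\Gamma u_{T-t}(Y(t))\ge\mu_\alpha\big((\Delta_t-r)^+\big)^2 .
\end{equation}
Apply $(H_2)$ to queue $j(t)$. If this queue has an arrival event of rate at least $\mu_\alpha$, that event maps $X(t)$ to $Y(t)$, so the first term is at least $\mu_\alpha\Delta_t^2$. Otherwise the queue has a server of threshold $1$ and rate at least $\mu_\alpha$. This server is active in $Y(t)$ and maps $Y(t)$ to $X(t)^\psi$. By \eqref{eq:signal}, it decreases $u_{T-t}$ by at least $\Delta_t-r$ on average over $\psi$. Jensen's inequality, applied to the second term, gives \eqref{eq:step2}.

\emph{Step 3: the variance is bounded.}
The martingale $u_{T-t}(X(t))$ has a deterministic initial value and ends at $|X_\alpha(T)|\in[0,N_\alpha]$. Its quadratic variation gives
\[
\int_0^T\E\,\Gamma u_{T-t}(X(t))\,dt=\Var|X_\alpha(T)|\le N_\alpha^2/4,
\]
and the same holds for $Y$. We add these two inequalities, and use \eqref{eq:step2}, Jensen's inequality and \eqref{eq:step1}:
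\[
\frac{N_\alpha^2}2\ge\mu_\alpha\int_0^T\E\big[((\Delta_t-r)^+)^2;\,t<\sigma\big]dt\ge\mu_\alpha T\big((\Delta_0-r)^+\big)^2 .\qedhere
\]
\end{proof}

Set $T_\alpha=2G_{\alpha\alpha}^2N_\alpha^2/\mu_\alpha$. Adding customers one at a time, we obtain the following.

\begin{corollary}\label{cor:contract}
If $x\le y$ agree outside station $\alpha$, then
\[
u_{T_\alpha}(y)-u_{T_\alpha}(x)\le\Big(1-\frac1{2G_{\alpha\alpha}}\Big)|y-x| .
\]
\end{corollary}

\subsection{From trajectories to envelopes}\label{ss:transfer}

Start the envelope chain from an arbitrary interval $[m,M]$, and let $w(t)$ be the row vector of its widths. For each station $\alpha$ we introduce two nondecreasing processes:
\begin{itemize}
\item the \emph{inflow} $I_\alpha(t)$ is the sum of $\|\psi_\alpha\|$ over the split services of other stations up to time $t$;
\item the \emph{outflow} $O_\alpha(t)$ is the sum of the amounts by which $w_\alpha$ has jumped down up to time $t$.
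\end{itemize}
We call $L_\alpha=I_\alpha+O_\alpha$ the \emph{activity} of the station. The next two lemmas show that the total activity is limited, and that a wide envelope has to be active.

\begin{lemma}\label{lem:budget}
$\E L_\alpha(\infty)\le2\,(w(0)G)_\alpha$.
\end{lemma}

\begin{proof}
Let $S_\alpha(t)$ count the split services of station $\alpha$. By Lemma~\ref{lem:env} and because widths are nonnegative,
\[
S_\alpha(t)\le O_\alpha(t)\le w_\alpha(0)+I_\alpha(t).
\]
Whether a service is split does not depend on the signals drawn for it, so $\E I_\alpha(t)\le\sum_\beta\E S_\beta(t)\,Q_{\beta\alpha}$. The finite row vector $v$ with entries $v_\alpha=w_\alpha(0)+\E I_\alpha(t)$ thus satisfies $v\le w(0)+vQ$. Iterating and using $Q^n\to0$, we get $v\le w(0)G$. Finally $\E L_\alpha(t)\le2v_\alpha$ for every $t$.
\end{proof}

\begin{lemma}\label{lem:active}
$w_\alpha(0)\le2G_{\alpha\alpha}\,\E L_\alpha(T_\alpha)$.
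\end{lemma}

\begin{proof}
Let $X$ start from $m$. Let $Y$ start from the state equal to $M$ on station $\alpha$ and to $m$ elsewhere. Both trajectories stay in the envelope, although they need not stay ordered. Put $Z(t)=|Y_\alpha(t)|-|X_\alpha(t)|$, so that $Z(0)=w_\alpha(0)$. We claim that
\begin{equation}\label{eq:pathwise}
Z(t)\ge w_\alpha(0)-L_\alpha(t).
\end{equation}
It is enough to compare the jumps at each event, in the two cases of Lemma~\ref{lem:env}.

In the first case the event acts on station $\alpha$ by one local map $\varphi$ throughout the current envelope $[m',M']$. The function $g(\xi)=|\varphi(\xi)|-|\xi|$ is nonincreasing, by the definition of a local map. The jump of $Z$ is therefore
\[
g(Y_\alpha)-g(X_\alpha)\ge g(M'_\alpha)-g(m'_\alpha).
\]
The right-hand side is the jump of $w_\alpha$, which is minus the jump of $O_\alpha$.

In the second case, the jumps of $|X_\alpha|$ and $|Y_\alpha|$ both lie in $[-n^-,n^+]$, where $n^+$ and $n^-$ are the two terms in the definition of $\|\psi_\alpha\|$. So $Z$ decreases by at most $\|\psi_\alpha\|$, which is the jump of $I_\alpha$. This proves \eqref{eq:pathwise}.

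By Corollary~\ref{cor:contract}, $\E Z(T_\alpha)\le(1-1/(2G_{\alpha\alpha}))\,w_\alpha(0)$. The lemma follows by taking expectations in \eqref{eq:pathwise}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:active} and the Markov property of the envelope chain,
\[
\E w_\alpha(t)\le2G_{\alpha\alpha}\,\E\big[L_\alpha(t+T_\alpha)-L_\alpha(t)\big].
\]
We integrate over $t$ and apply Lemma~\ref{lem:budget}:
\[
\int_0^\infty\E w_\alpha(t)\,dt\le2G_{\alpha\alpha}T_\alpha\,\E L_\alpha(\infty)\le8\,G_{\alpha\alpha}^3\frac{N_\alpha^2}{\mu_\alpha}\,(w(0)G)_\alpha .
\]
Let $W(t)=\sum_\alpha w_\alpha(t)$. Summing over $\alpha$ gives $\int_0^\infty\E W(t)\,dt\le\Theta W(0)$ for every initial interval.

Now start from $[0,C]$, and let $V(t)=\int_t^\infty\E W(s)\,ds$. The Markov property gives $V(t)\le\Theta\,\E W(t)=-\Theta V'(t)$, and $V(0)\le\Theta N$. Since $W(s)\ge1$ for $s<\tau$, it follows that
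\[
\int_t^\infty\PP(\tau>s)\,ds\le V(t)\le\Theta Ne^{-t/\Theta}.
\]
Taking $t=\Theta\ln N$ bounds $\E\tau$. The left-hand side is at least $\Theta\,\PP(\tau>t+\Theta)$, which gives the tail bound at times larger than $\Theta$. At smaller times that bound is trivial.
\end{proof}

\section{Networks with Blocking}\label{sec:hard}

We now consider Jackson networks under policy RS. With unit capacities, these are the exclusion processes with reservoirs on directed graphs. All their events are monotone, so the envelopes are true trajectories. Nevertheless, neither EPSA nor any other method can be expected to sample them efficiently.

\begin{theorem}\label{thm:hard}
Given an RS network with $d$ queues and a distinguished queue $s$, it is NP-hard to distinguish between
\[
\pi(x_s=1)\ge1-2^{-d}\qquad\text{and}\qquad\pi(x_s=1)\le2^{-d}.
\]
This holds even if the network is acyclic, all capacities are $1$, each queue is incident to at most four links, all rates are integers bounded by a fixed polynomial in $d$, and every queue other than $s$ has an exit or an exogenous arrival stream.
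\end{theorem}

The idea is to build a part of the network whose exponentially small output measures the size of a minimum vertex cover. The queue $s$ then compares this output with a known exponentially small rate.

\subsection{Construction of the network}

Let $\vc(H)$ be the minimum size of a vertex cover of a graph $H$. We use the following result \cite{BK}. \emph{There is a rational constant $\gamma\in(0,1]$ such that, given a graph $H$ of maximum degree $3$ and an integer $k$, it is NP-hard to distinguish $\vc(H)\le k$ from $\vc(H)\ge(1+\gamma)k$.}

Let $\ell$ be the number of edges. We remove isolated vertices, so there are at most $2\ell$ vertices. We may assume $\ell/3\le k\le\ell$, since the other instances are trivial. By taking disjoint copies, we may also assume that $\ell$ exceeds any constant depending on $\gamma$, and we do so without further mention. Set
\[
q=\lfloor\gamma k/3\rfloor,\qquad D=k+q,\qquad \kappa=\lceil120/\gamma\rceil,\qquad A=\ell^{\kappa},\qquad K=A^{\kappa}.
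\]
Then $q\ge\gamma\ell/10$, so that
\begin{equation}\label{eq:param}
\kappa q\ge12\ell,\qquad k+3q\le(1+\gamma)k\le2\ell .
\end{equation}
All queues have capacity $1$. The network has three parts.
\begin{itemize}
\item The \emph{front} has \emph{junctions} $c_0,\dots,c_\ell$, a \emph{guard} $g_v$ for each vertex $v$, and a \emph{checkpoint} $b_{j,v}$ for each endpoint $v$ of the $j$-th edge. Its links are
\[
c_{j-1}\to b_{j,v}\ \text{ (rate $1$)},\qquad b_{j,v}\to c_j\ \text{ (rate $1$)},\qquad b_{j,v}\to g_v\ \text{ (rate $K$)}.
\]
Every queue of the front has an exit of rate $1$. Exogenous customers arrive at rate $1/A$ at $c_0$ and at each guard.
\item The \emph{trap} $s$ is fed by a link $c_\ell\to s$ of rate $1$.
\item The \emph{drain} is a line $s\to z_1\to\dots\to z_D$ of links of rate $1$, followed by an exit of rate $1$ at $z_D$. Exogenous customers arrive at rate $A$ at each $z_j$.
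\end{itemize}
We have $\ell\le d\le7\ell+2$. After all rates are multiplied by $A$, which does not change $\pi$, the network has the form announced in the theorem. The empty state can be reached from every state, so $\pi$ is unique and is the limit law from any initial state.

A customer at a checkpoint almost always falls into the guard, unless the guard is occupied. To cross the front, it thus essentially needs the guards of a vertex cover to be occupied. Encoding a cover as a series of two-way choices is a standard device for labeled path problems, see for example \cite{HMS}.

\subsection{The flow through the trap}

Let $p=\pi(x_s=1)$. Let $J$ be the stationary rate at which customers enter $s$, which is also the rate at which they leave it. The first lemma says that the drain empties the trap at a rate close to $A^{-D}$.

\begin{lemma}\label{lem:drain}
$(A-1)^DJ\le p\le(A+3)^DJ$.
\end{lemma}

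The proof is given in Appendix~\ref{app:drain}. The next two lemmas estimate $J$ from the side of the front.

\begin{lemma}\label{lem:yes}
If $\vc(H)\le k$, then $J\ge(1-p)\,\ell^{-4\ell}A^{-k-1}$.
\end{lemma}

\begin{proof}
Let $U$ be a cover with $|U|\le k$, and let $v_j\in U$ be an endpoint of the $j$-th edge. Call \emph{slow} the arrivals and exits of the front, and the links of rate $1$ that start in the front. Their total rate is at most $11\ell+3$. Consider the event $\mathcal E$ that the slow events in the time interval $[0,1]$ are exactly the following, in this order:
\begin{itemize}
\item one arrival at each guard of $U$, and then one arrival at $c_0$;
\item the links $c_0\to b_{1,v_1}$, $b_{1,v_1}\to c_1$, \dots, $b_{\ell,v_\ell}\to c_\ell$, and finally $c_\ell\to s$.
\end{itemize}
This list has at most $3\ell+2$ terms, so
\[
\PP(\mathcal E)\ge\frac{e^{-11\ell-3}A^{-k-1}}{(3\ell+2)!}\ge\ell^{-4\ell}A^{-k-1}.
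\]
On $\mathcal E$, whatever the initial state, the guards of $U$ are full from their arrival events until time $1$. The links $b_{j,v_j}\to g_{v_j}$ are then blocked. Just after a link with a full tail occurs, its head is full. By induction along the list, $c_\ell$ is therefore full when the last link occurs. If $s$ was empty at time $0$, it then receives a customer.

In the stationary process, $J$ is the mean number of customers that enter $s$ during $[0,1]$, and $\mathcal E$ is independent of the state at time $0$. Hence $J\ge(1-p)\PP(\mathcal E)$.
\end{proof}

\begin{lemma}\label{lem:no}
If $\vc(H)\ge k+3q$, then $J\le\ell^{9\ell}A^{-k-2q}$.
\end{lemma}

\begin{proof}
Put $y=k+2q$. Since $J\le\pi(x_{c_\ell}=1)$, it suffices to start from the empty state and to bound the probability that $c_\ell$ is full at a time $t\ge\ell^2$. Let $\mathcal W=[t-\ell^2,t]$.

We give each customer who arrives at the front, whether it is accepted or not, an independent exponential lifetime of mean $1$. The customer exits when this lifetime ends, if it is still in the front. This is an equivalent construction of the exits. Let $Y$ be the number of these customers whose life interval meets $\mathcal W$.

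A \emph{fall} is a move from $b_{j,v}$ to $g_v$. A \emph{skip} is a move from $b_{j,v}$ to $c_j$ made while $g_v$ is empty. We consider three events.
\begin{itemize}
\item[$\mathcal B_1$:] A customer who arrived at $c_0$ before $\mathcal W$ is alive at time $t$. The mean number of such customers is at most $e^{-\ell^2}$, so $\PP(\mathcal B_1)\le A^{-y}$.
\item[$\mathcal B_2$:] $Y\ge y$. The variable $Y$ is Poisson with mean at most $(2\ell+1)(\ell^2+1)/A\le\ell^4/A$, so $\PP(\mathcal B_2)\le\ell^{4y}A^{-y}$.
\item[$\mathcal B_3$:] Among the first $y+q$ falls or skips after time $t-\ell^2$, at least $q$ are skips. In every state the total rate of falls is at least $K$ times the total rate of skips. Given the past, each of these moves is thus a skip with probability at most $1/K$. By \eqref{eq:param}, $\PP(\mathcal B_3)\le2^{y+q}K^{-q}\le2^{2\ell}A^{-y}$.
\end{itemize}
As $y\le2\ell$, the sum of the three probabilities is at most $\ell^{9\ell}A^{-y}$.

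Suppose that none of these events occurs. A customer can leave a guard only by exiting. So during $\mathcal W$ there are at most $Y<y$ falls, and at most $Y$ different guards are occupied at some time. Because $\mathcal B_3$ fails, there are fewer than $q$ skips during $\mathcal W$.

If $c_\ell$ were full at time $t$, its customer would have crossed one checkpoint of each edge during $\mathcal W$. The vertices of these checkpoints form a cover. For each of them, either its guard was occupied at some time in $\mathcal W$, or a skip took place at one of its checkpoints. This would give $\vc(H)<y+q=k+3q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
If $\vc(H)\le k$, then Lemmas~\ref{lem:drain} and~\ref{lem:yes} give
\[
1-p\le\ell^{4\ell}A^{k+1}(A-1)^{-D}\le\ell^{5\ell}A^{1-q}.
\]
If $\vc(H)\ge(1+\gamma)k$, then Lemmas~\ref{lem:drain} and~\ref{lem:no} give
\[
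p\le(A+3)^D\ell^{9\ell}A^{-k-2q}\le\ell^{10\ell}A^{-q}.
\]
By \eqref{eq:param}, $A^q\ge\ell^{12\ell}$. Both bounds are therefore at most $\ell^{-2\ell}\le2^{-d}$.
\end{proof}

\subsection{Consequences for sampling}

\begin{corollary}\label{cor:hard}
Fix $c>0$, and consider acyclic RS networks with unit capacities and integer rates written in unary. Unless $\mathrm{NP}=\mathrm{RP}$, no randomized algorithm with polynomial expected running time outputs, for every such network, a state whose law is within total variation distance $1-d^{-c}$ of $\pi$.
\end{corollary}

\begin{proof}
Take a Boolean formula of size $n$. For each variable, ask whether some satisfying assignment makes this variable true. Theorem~\ref{thm:hard} turns each question into a network, which we may take to have at least $n$ queues. Form the disjoint union of these networks. Its size $d$ is polynomial in $n$. Under its stationary distribution, the traps answer all the questions correctly with probability at least $1-n2^{-n}$.

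The output of the algorithm thus answers them correctly with probability at least $d^{-c}-n2^{-n}$. By Markov's inequality, stopping the algorithm after a suitable polynomial time reduces this probability by at most $d^{-c}/2$. If the formula has a unique satisfying assignment, the correct answers are that assignment, and we can check it. By repetition we obtain a randomized polynomial time algorithm that solves uniquely satisfiable formulas. This implies $\mathrm{NP}=\mathrm{RP}$ by the theorem of Valiant and Vazirani \cite{VV}.
\end{proof}

\begin{remark}
The graph of links in our construction is bipartite. Replace $x_i$ by $1-x_i$ on one side of it. Each link becomes either a join, which removes one customer from each of two nonempty queues, or a forked arrival to two queues, which is rejected unless both have room. So sampling is also hard for networks built from these two events and from single arrivals and exits.
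\end{remark}

\section{Queueing Network Examples}\label{sec:ex}

We now apply Theorem~\ref{thm:main} to the models considered in \cite{BGP}.

\subsection{Jackson networks with losses}

Take one station per queue. Queue $i$ has one server of threshold $1$ and rate $\mu_i$. With probability $P_{ij}$ it sends the signal $\xi\mapsto(\xi+1)\wedge C_j$ to queue $j$, and the other signals are the identity. Exogenous arrivals are local events. The entry $G_{ki}$ is then the mean number of visits to $i$ on a route that starts at $k$.

\begin{corollary}\label{cor:jackson}
Consider a CL network whose routing matrix has spectral radius less than $1$. Let $R=\max_k\sum_iG_{ki}$ be the largest mean length of a route. For all arrival rates,
\[
\E\tau\le8(1+\ln N)\max_k\sum_iG_{ki}G_{ii}^3\frac{C_i^2}{\mu_i}\le8R^4(1+\ln N)\max_i\frac{C_i^2}{\mu_i}.
\]
\end{corollary}

For an acyclic network we have $G_{ii}=1$ and $G_{ki}\le1$, and we recover a quadratic bound as in \cite{DGV}, up to the logarithm. If $R$ and the capacities are bounded, the arrival rates are bounded above, and the service rates are bounded above and below, then EPSA needs $O(d\log d)$ events, whichever queues are overloaded.

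\begin{remark}
The order $C^2\ln N$ is attained. Take $d\ge\max(C,2)$ independent queues of capacity $C$, with arrival and service rates $1$. The generator of one queue has the monotone eigenfunction $\xi\mapsto\cos(\pi(\xi+\frac12)/(C+1))$, with eigenvalue $-\theta$, where $\theta=2-2\cos(\pi/(C+1))\le10/C^2$. Its two extreme trajectories are therefore still apart at time $t$ with probability at least $e^{-\theta t}$. By independence, $\E\tau\ge(\ln d)/\theta\geq C^2(\ln N)/20$.

Some dependence on $G$ is also necessary. Without arrivals, a lone customer at queue $k$ stays in the network for a mean time $\sum_iG_{ki}/\mu_i$, which is a lower bound on $\E\tau$.
\end{remark}

\subsection{Non-monotone and state dependent events}

The following events can be combined freely, as long as $(H_1)$ and $(H_2)$ hold.

\paragraph{Negative customers, forks and batches}
Suppose that a service at $i$ draws a random vector $v\in\Z^d$ with $v_i=0$, and maps $x$ to $((x-e_i+v)\vee0)\wedge C$ when $x_i>0$. In the terminology of \cite{BGP}, this is an almost space homogeneous event in which only the served queue blocks the others. It includes negative customers, forks whose copies are lost separately, and batches of which the overflow is discarded. Theorem~\ref{thm:main} applies with $Q_{ij}=\E|v_j|$. Exogenous events $x\mapsto((x+v)\vee0)\wedge C$ are local for every $v$, and they do not affect $\Theta$.

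\paragraph{Multiple servers}
A queue with $n$ identical servers is described by the thresholds $1,\dots,n$. The bound is unchanged, with $\mu_i$ the rate of one server.

\paragraph{Join the shortest waiting time}
Let a station be a pool of queues. An entering customer joins the non-full queue with the smallest index $f_i(x_i)$, where the $f_i$ are nondecreasing and ties are broken in a fixed order. The customer is lost if all queues of the pool are full. Call this map $\psi$. Going from $\xi$ to $\xi+e_i$ can change the decision only if the decision at $\xi$ was $i$, and in that case $\psi(\xi)=\xi+e_i$. Hence $\psi$ is a local map of size $1$. Theorem~\ref{thm:main} applies to any open network of such pools, with $Q$ the routing matrix between pools.

\subsection{Blocking inside a station}

A link between two queues of the same station is a local event under both policies. Indeed, it maps two states that differ by one customer to states that are equal or differ by one customer, in the same order. Theorem~\ref{thm:main} thus allows arbitrary blocking inside the stations. Taking the whole network as a single station, with the exits as its servers, gives $Q=0$ and the following bound.

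\begin{corollary}\label{cor:exposed}
Consider a Jackson network in which each link follows either CL or RS. If every queue has an exit or an exogenous arrival stream of rate at least $\mu$, then $\E\tau\le8N^2(1+\ln N)/\mu$.
\end{corollary}

By Theorem~\ref{thm:hard}, a single exception to this hypothesis makes sampling NP-hard. The networks of that theorem become easy if the trap is given an exit of rate $1$. By Corollary~\ref{cor:jackson}, they also become easy if blocking is replaced by loss.

\section{Conclusion}

In networks with losses, the coupling time of envelopes is controlled by the capacities, the service rates and the mean length of the routes. Stability, acyclicity and monotonicity are not needed. In networks with blocking, slow coupling is not a weakness of the envelope method, since the stationary distribution itself can encode NP-hard problems.

Some questions remain. We do not know whether the factor $G_{\alpha\alpha}^3$ in Theorem~\ref{thm:main} can be removed. That theorem does not cover joins, nor batches that are accepted or served only as a whole. Finally, the trap in our hard networks has an exponentially small throughput. It would be useful to know whether a network with blocking always couples in polynomial time when the stationary flow across every cut is at least an inverse polynomial.

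\appendix

\section{Proof of Lemma~\ref{lem:drain}}\label{app:drain}

For $1\le j\le D$, let $B_j=\{x_s=1,\ x_{z_j}=0\}$ and $p_j=\pi(B_j)$. Set $p_{D+1}=p$. The link $s\to z_1$ has rate $1$, so $p_1=J$. We write that the stationary probability flows into and out of $B_j$ are equal.

The chain enters $B_j$ in two ways.
\begin{enumerate}
\item A customer leaves $z_j$ while $s$ is full. For $j<D$ this flow is
\[
\pi(x_s=1,\ x_{z_j}=1,\ x_{z_{j+1}}=0),
\]
and for $j=D$ it is $p-p_D$. In both cases it lies between $p_{j+1}-p_j$ and $p_{j+1}$.
\item A customer enters $s$ while $z_j$ is empty. This flow is at most $J$.
\end{enumerate}
The chain leaves $B_j$ when an exogenous customer arrives at $z_j$ (flow $Ap_j$), when a customer moves into $z_j$ along a link (flow at most $p_j$), or when a customer leaves $s$ (flow at most $J$). Therefore
\[
Ap_j\le p_{j+1}+J,\qquad p_{j+1}-p_j\le(A+1)p_j+J .
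\]
If $p_j\ge J$, these inequalities give
\[
(A-1)p_j\le p_{j+1}\le(A+3)p_j,
\]
and in particular $p_{j+1}\ge J$, since $A\ge2$. The lemma follows by induction from $p_1=J$. \qed

\end{document}
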